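\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\pe}{\partial_\varepsilon}
\newcommand{\sU}{\mathsf U}
\newcommand{\sW}{\mathsf W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quasineutral limit with a permeable boundary]{Quasineutral limit of the Euler--Poisson system for ions\\ in a domain with permeable boundary}
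\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the quasineutral limit of the isothermal Euler--Poisson system for ions when the plasma crosses the boundary at a prescribed subsonic velocity. For outflow, we prove convergence in three-dimensional domains, with boundary layers of any amplitude. The limit solves the isothermal Euler system with a nonlinear wall law in place of the prescribed velocity. For inflow, we prove that even the uniform flow is nonlinearly unstable. This extends the theorem of G\'erard-Varet, Han-Kwan and Rousset on impermeable walls, and corrects the description of subsonic outflow that they sketched.
\end{abstract}

\maketitle

\section{Introduction}

We are interested in a plasma made of ions at constant temperature $T>0$ and of massless electrons. If $-\phi$ is the electric potential, the electrons have the Boltzmann density $e^{-\phi}$. In dimensionless variables, the ion density $n=e^\rho$ and the ion velocity $u$ solve
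\begin{equation}\label{EP}
\left\{\begin{aligned}
&\pa_t\rho+u\cdot\na\rho+\dv u=0,\\
&\pa_tu+u\cdot\na u+\na(T\rho-\phi)=0,\\
&\eps^2\Delta\phi+e^{-\phi}-e^{\rho}=0,
\end{aligned}\right.
\end{equation}
where $\eps$ is the scaled Debye length. The quasineutral limit is the limit $\eps\to0$. The plasma fills a domain $\Omega$, which is either the half-space $\R^3_+$ or a smooth domain of $\R^3$ with compact boundary. We write $\Gamma=\pa\Omega$, denote by $\nu$ the \emph{inward} unit normal, set $u_\nu=u\cdot\nu$, and impose
\begin{equation}\label{BC}
u_\nu=u_b,\qquad \phi=\phi_b\qquad\text{on }\Gamma .
\end{equation}
We study subsonic wall velocities, $|u_b|<\sqrt T$. If $u_b<0$ the plasma leaves the domain. If $u_b>0$ it enters, and two more boundary conditions are needed.

\medskip
In the absence of a boundary, the limit was justified by Cordier and Grenier \cite{CG}. The main theorem of G\'erard-Varet, Han-Kwan and Rousset \cite{GHR1} deals with an impermeable wall, $u_b=0$, in $\R^3_+$. It gives convergence to the isothermal Euler system at the rate $\sqrt\eps$ in $L^2$, whatever the amplitude of the boundary layer. The sequel \cite{GHR2} treats supersonic outflow, where no condition is put on $u$, and assumes that the layer is small. That regime is the one of plasma sheaths, for which we also refer to \cite{Suz,NOS,JKS}. Two-fluid and viscous models with a boundary are studied in \cite{JL,JLX}.

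Subsonic outflow is discussed without a detailed proof in \cite[Section 5.2]{GHR1}. According to that sketch, and to the classification table in \cite{GHR2}, the density has a boundary layer, the velocity has none at leading order, and the limit satisfies $u_\nu=u_b$. This description cannot hold. The mass flux $nu_\nu$ is constant across the layer, so when $u_b\ne0$ a layer in $n$ forces a layer in $u_\nu$. The energy estimate of \cite{GHR1} needs a uniformly Lipschitz velocity, and then no longer applies. Subsonic inflow is left open in \cite{GHR1}. We know of no convergence theorem with a nontrivial layer for $0<|u_b|<\sqrt T$.

\medskip
In this paper we identify and justify the limit for subsonic outflow, with no smallness assumption and no spectral assumption. We then show that stability is lost at every subsonic inflow velocity when the whole velocity is prescribed.

\section{Main results and outline of the proofs}

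For $\eps=0$, system \eqref{EP} reduces to $\phi=-\rho$ and to the isothermal Euler system
\begin{equation}\label{EI}
\pa_t\rho+u\cdot\na\rho+\dv u=0,\qquad \pa_tu+u\cdot\na u+(T+1)\na\rho=0 .
\end{equation}
For subsonic outflow this system needs one boundary condition. We shall see that the right one is the \emph{wall law}
\begin{equation}\label{wall}
g(u_\nu)-\rho=g(u_b)+\phi_b\quad\text{on }\Gamma,\qquad g(v):=T\ln|v|-\frac{v^2}2 .
\end{equation}
It can also be written
\[
u_\nu\,e^{-u_\nu^2/2T}=u_b\,e^{-u_b^2/2T}\,\big(ne^{\phi_b}\big)^{1/T},
\]
and in this form it contains the non-penetration condition as the case $u_b=0$.

We write $W=(\rho,u,\phi)$ and fix a constant state $\bar W=(\bar\rho,\bar u,-\bar\rho)$. A function $W$ is called \emph{regular} on a time interval $I$ if $W-\bar W\in C^\infty(I;H^\infty(\Omega))$, and likewise for $(\rho,u)$. We assume that $u_b-\bar u\cdot\nu$ and $\phi_b+\bar\rho$ belong to $C^\infty([0,t_*];H^\infty(\Gamma))$. For compact $\Gamma$ this just means that $u_b$ and $\phi_b$ are smooth. The $L^2(\Omega)$ norm is $\|\cdot\|$, and at each fixed time we set
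\[
\pa=(\pa_t,\na),\qquad \pe=\eps\pa,\qquad \|f\|_m=\sum_{|\beta|\le m}\|\pe^\beta f\| .
\]

\begin{theorem}[Outflow]\label{th1}
Let $(\rho^0,u^0)$ be a regular solution of \eqref{EI}, \eqref{wall} on $[0,t_*]$, and set $n^0=e^{\rho^0}$, $w^0=(\rho^0,u^0,-\rho^0)$. Assume that $u_b$ and $u^0_\nu|_\Gamma$ take their values in a compact subset of $(-\sqrt T,0)$. Let $m\ge8$ and $K\ge6$. There are $\eps_0,C>0$ and, for each $\eps\in(0,\eps_0]$, a regular solution $W^\eps$ of \eqref{EP}, \eqref{BC} on $[0,t_*]$ with the following properties.

{\bf i)} One has
\[
\sup_{[0,t_*]}\big(\|n^\eps-n^0\|+\|u^\eps-u^0\|+\|\phi^\eps+\rho^0\|\big)\le C\sqrt\eps .
\]
More precisely, if $W^\eps_{bl}$ is the leading boundary layer of Section \ref{sec3}, then
\[
\sup_{[0,t_*]}\|W^\eps-w^0-W^\eps_{bl}\|_{L^2\cap L^\infty}\le C\eps .
\]

{\bf ii)} Let $W$ be any regular solution of \eqref{EP}, \eqref{BC} defined for small $t\ge0$, such that $\|(W-W^\eps)(0)\|_{m+1}\le\eps^{K+1}$. Then $W$ extends to $[0,t_*]$, and $\sup_{[0,t_*]}\|W-W^\eps\|_m\le C\eps^K$.
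\end{theorem}

\begin{remark}
The potential jump across the layer is $\phi_b+\rho^0=g(u^0_\nu)-g(u_b)$, and it can be any real number. When it does not vanish identically, the density, the normal velocity and the potential all have a layer, so the second estimate in i) shows that the rate $\sqrt\eps$ is optimal for each of them. The linearization of \eqref{wall} is strictly dissipative (Section \ref{solv}). Hence the classical theory \cite{BS} gives local solutions of \eqref{EI}, \eqref{wall} for compatible data.
\end{remark}

\begin{remark}
The condition $u_\nu=u_b$ survives in the limit only where there is no layer. For instance, take $\Omega=\R^3_+$ and $u_b=\bar u_3$, start from the constant state, and change $\phi_b$ after some time. The solution of \eqref{EI} with $u_3=u_b$ remains constant. The limit given by Theorem \ref{th1} does not, because of \eqref{wall}. Thus the wall potential acts on the bulk of the plasma, which does not happen when $u_b=0$.
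\end{remark}

For inflow we prescribe the whole velocity. We take $\Omega=\R^3_+$, a constant $u_b$, and
\begin{equation}\label{BCin}
u=u_be_3,\qquad\phi=0\qquad\text{on }\{x_3=0\}.
\end{equation}
The uniform flow $\bar W=(0,u_be_3,0)$ solves \eqref{EP}, \eqref{BCin} for every $\eps$, and it has no boundary layer.

\begin{theorem}[Inflow]\label{th2}
Let $0<u_b<\sqrt T$. There are $\gamma,\delta_0>0$ and constants $C_m$ such that, for all $\eps\in(0,1]$ and $\tau>0$, system \eqref{EP}, \eqref{BCin} has a regular solution $W$ on $[0,\tau]$ with
\[
\|W(0)-\bar W\|_m\le C_me^{-\gamma\tau/\eps}\quad\text{for all }m,\qquad \|W(\tau)-\bar W\|_{L^\infty}\ge\delta_0 .
\]
\end{theorem}

With $\tau=\sqrt\eps$, a perturbation that is $O(\eps^\infty)$ in every Sobolev norm reaches size one in a time that tends to zero. So the analogue of Theorem \ref{th1} ii) is false for every subsonic inflow velocity. Together with \cite{GHR1}, which covers $u_b=0$, this shows that $u_b\le0$ is the exact range of unconditional stability for a prescribed subsonic wall velocity.

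\medskip
As in \cite{GHR1}, we prove Theorem \ref{th1} by building an accurate approximate solution and showing that it is stable. The difficulty is in the second step, because the linearized equations contain terms of size $\eps^{-1}$ with a large coefficient and no sign.

We remove these terms by using the energy of sound in a moving medium, whose flux is the product of the perturbations of the mass flux and of the Bernoulli function. This energy is classical in aeroacoustics \cite{Mor,Mye}. It is positive for subsonic flow, and its boundary flux has the good sign for outflow. However, its time derivative involves the vorticity, so it loses one derivative.

We therefore prove that the vorticity is as regular as the velocity, uniformly in $\eps$. For the compressible Euler equations such a gain is known from the work of Luk and Speck \cite{LS}; see also \cite{Wang,AS}. Their div--curl estimates would require differentiating the layer, and we work instead at the $L^2$ level. We correct the enstrophy by a nonlocal quadratic term adapted to the Poisson equation. We also use a weight that vanishes on the wall and contains an exponential factor in the manner of Goodman \cite{Goo}, as in \cite{GHR2}. The weight acts only on the vorticity, which is carried out of the domain. This is why the layer need not be small.

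For Theorem \ref{th2} we exhibit a growing surface wave at the Debye scale. We then expand a solution in powers of this wave, in the spirit of Grenier \cite{Gre}. The frequencies that occur stay in a cone where the resolvent gains a derivative, so the series converges.

Section \ref{sec3} contains the construction of the approximate solutions and Section \ref{sec4} their stability. Theorem \ref{th2} is proved in Section \ref{sec5}. The limits of the results are discussed in Section \ref{sec6}.

\section{Construction of the approximate solutions}\label{sec3}

Near $\Gamma$ we write $x=y+d\,\nu(y)$, with $y\in\Gamma$ and $d$ the distance to $\Gamma$. We fix a cut-off $\chi_0$, equal to $1$ near $\Gamma$ and supported where these coordinates are valid. Let $\mathcal O=C^\infty([0,t_*];H^\infty(\Omega))$. Let $\cB$ be the space of smooth functions $F(t,y,z)$, $z\ge0$, for which there is $\theta>0$ such that every $e^{\theta z}\pa_t^j\pa_z^lF$ is bounded in every $H^k(\Gamma)$. We look for
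\begin{equation}\label{ansatz}
W_a=(\rho_a,u_a,\phi_a)=\sum_{i=0}^L\eps^i\Big(w^i(t,x)+\chi_0(x)\,\sW^i\big(t,y,\tfrac d\eps\big)\Big),
\end{equation}
where $w^i=(\rho^i,u^i,\phi^i)$. The term $W^\eps_{bl}$ in Theorem \ref{th1} is $\chi_0\sW^0(t,y,d/\eps)$. We denote by $\cN(W)$ the left-hand side of \eqref{EP}.

\begin{theorem}\label{th3}
Under the assumptions of Theorem \ref{th1}, for every $L\ge1$ there are $w^1,\dots,w^L\in\mathcal O$ and $\sW^0,\dots,\sW^L\in\cB$ such that:

{\bf i)} $W_a$ satisfies \eqref{BC}, and $\sup_{[0,t_*]}\|\cN(W_a)\|_k\le C_k\eps^L$ for every $k$;

{\bf ii)} the velocity component of $\sW^0$ is parallel to $\nu$, and the normal velocity $U$ of $w^0|_\Gamma+\sW^0$ lies between $u_b$ and $u_\nu^0|_\Gamma$.
\end{theorem}

\subsection{Inner and outer equations}

Split $\cN(W_a)$ into the residual of $\sum\eps^iw^i$ and a remainder. Each term of the remainder has a factor in $\cB$. Taylor expansion in $\eps$ and in $d=\eps z$ then gives an asymptotic expansion, valid in all the norms $\|\cdot\|_k$,
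\[
\cN(W_a)\sim\sum_{j\ge0}\eps^jr^j(t,x)+\chi_0\sum_{j\ge-1}\eps^jR^j\big(t,y,\tfrac d\eps\big),\qquad r^j\in\mathcal O,\quad R^j\in\cB .
\]
The Poisson component of $R^{-1}$ is zero. The \emph{equations of rank $i$} require the vanishing of $r^i$, of the mass and momentum components of $R^{i-1}$, and of the Poisson component of $R^i$. The residual bound in i) follows once the ranks $0,\dots,L$ are solved.

At rank $0$, the outer equation $r^0=0$ holds by assumption. Let $\ln N$, $U$ and $\Phi$ be the log-density, the normal velocity and the potential of $w^0|_\Gamma+\sW^0$. The tangential momentum equation holds if the velocity of $\sW^0$ is normal. The other inner equations are
\begin{equation}\label{layer}
\pa_z(NU)=0,\qquad\pa_z\Big(\frac{U^2}2+T\ln N-\Phi\Big)=0,\qquad\pa_z^2\Phi=N-e^{-\Phi}.
\end{equation}
These are the stationary equations used for sheaths in \cite{Suz,GHR2}; we need their subsonic branch. In the rest of this section, outer quantities appearing in inner equations are traces on $\Gamma$. Integrating the first two equations from $z=\infty$ gives
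\begin{equation}\label{first}
NU=n^0u^0_\nu,\qquad g(U)+\Phi=g(u^0_\nu)+\phi^0 .
\end{equation}
Since $\phi^0=-\rho^0$, the second relation at $z=0$ is the wall law \eqref{wall}.

At rank $i\ge1$, the outer equations say that $\phi^i=-\rho^i+f^i$, and that $(\rho^i,u^i)$ solves \eqref{EI} linearized at $(\rho^0,u^0)$ with a source. This source and $f^i$ are in $\mathcal O$ and depend only on lower ranks. Put $(\hat\rho,\hat u,\hat\phi)=w^i|_\Gamma+\sW^i$, and let $\hat u_\tau$ be the tangential part of $\hat u$. Linearizing the rank $0$ equations, and using $\pa_z\ln N=-\pa_zU/U$, we get
\begin{equation}\label{inner}
\begin{gathered}
\pa_z\Big(\hat\rho+\frac{\hat u_\nu}U\Big)=F_1,\qquad\pa_z\hat u_\tau=F_2,\qquad\pa_z\big(U\hat u_\nu+T\hat\rho-\hat\phi\big)=F_3,\\
\pa_z^2\hat\phi-e^{-\Phi}\hat\phi-N\hat\rho+n^0(\rho^i+\phi^i)=F_4 .
\end{gathered}
\end{equation}
The $F_j\in\cB$ depend only on lower ranks. The boundary conditions are $\hat u_\nu=\hat\phi=0$ at $z=0$.

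\subsection{Solvability of the reduced problems}\label{solv}

On $(-\sqrt T,0)$ we have $g'(v)=(T-v^2)/v<0$. By \eqref{wall}, when $\Phi$ lies between $\phi^0$ and $\phi_b$, the number $g(u_\nu^0)+\phi^0-\Phi$ lies between $g(u^0_\nu)$ and $g(u_b)$. So \eqref{first} defines $U$ and $N$ as smooth functions of $\Phi$, with $U$ between $u^0_\nu$ and $u_b$, and with $U=u_b$ when $\Phi=\phi_b$. The last equation of \eqref{layer} becomes $\pa_z^2\Phi=\cS(\Phi)$, where $\cS(\phi^0)=0$ and
\begin{equation}\label{Sprime}
\cS'(\Phi)=\frac N{T-U^2}+e^{-\Phi}.
\end{equation}
This is bounded below by some $\theta_0^2>0$, uniformly in $(t,y)$. We take $\Phi=\phi^0+\Psi$, where
\[
\pa_z\Psi=-\Psi\,\Big(2\int_0^1(1-\sigma)\,\cS'(\phi^0+\sigma\Psi)\,d\sigma\Big)^{1/2},\qquad\Psi|_{z=0}=\phi_b-\phi^0 .
\]
Then $\frac12(\pa_z\Psi)^2=\int_{\phi^0}^\Phi\cS$, so $\pa_z^2\Phi=\cS(\Phi)$. The function $\Psi$ is monotone and $|\Psi|\le|\Psi|_{z=0}|\,e^{-\theta_0z}$. Differentiating the equation with respect to $(t,y)$ only produces polynomial factors in $z$. Hence $\sW^0\in\cB$, and ii) holds.

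Now let $i\ge1$. The second equation of \eqref{inner} gives the tangential velocity of $\sW^i$. Integrating the first and third from $z=\infty$, we find $G_1,G_2\in\cB$, depending only on lower ranks, such that
\begin{equation}\label{integ}
\hat\rho+\frac{\hat u_\nu}U=\rho^i+\frac{u^i_\nu}{u^0_\nu}+G_1,\qquad g'(U)\hat u_\nu+\hat\phi=g'(u^0_\nu)u^i_\nu+\phi^i+G_2 .
\end{equation}
We impose on the outer term the condition
\begin{equation}\label{BCi}
g'(u^0_\nu)u^i_\nu-\rho^i=-f^i-G_2|_{z=0}\qquad\text{on }\Gamma .
\end{equation}
By \eqref{integ}, $\hat\phi|_{z=0}=0$ then implies $\hat u_\nu|_{z=0}=0$.

The linearized Euler system is symmetrized by $\mathrm{diag}(T+1,1,1,1)$. Its normal speeds are $u^0_\nu$ (double) and $u^0_\nu\pm\sqrt{T+1}$. None of them vanishes and exactly one is positive. The boundary form
\[
u^0_\nu\big((T+1)\dot\rho^2+|\dot u|^2\big)+2(T+1)\dot\rho\,\dot u_\nu
\]
is negative definite on the space $\{g'(u^0_\nu)\dot u_\nu=\dot\rho\}$, because $u^0_\nu<0$ and $g'(u_\nu^0)<0$. So \eqref{BCi} is maximal and strictly dissipative on a noncharacteristic boundary. For such a problem, $H^\infty$ data that vanish in the past yield an $H^\infty$ solution that vanishes in the past \cite{RM}, \cite[Chapter 9]{BS}. We extend the coefficients and the data to slightly negative times and cut off the data there. This gives $w^i\in\mathcal O$.

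Finally, set $\Phi^i=\hat\phi-\phi^i$. By \eqref{integ}, $\hat\rho-\rho^i-\Phi^i/(T-U^2)$ is a known element of $\cB$. So the last equation of \eqref{inner} takes the form
\[
\pa_z^2\Phi^i-\cS'(\Phi)\Phi^i=F\in\cB,\qquad\Phi^i|_{z=0}=-\phi^i .
\]
As $\cS'\ge\theta_0^2$, the Lax--Milgram lemma gives a unique solution in $H^1(\R_+)$. Energy estimates with the weight $e^{\theta z}$, for small $\theta>0$, applied to $\Phi^i$ and its derivatives, show that $\Phi^i\in\cB$. The remaining components of $\sW^i$ are given by \eqref{integ}. This proves Theorem \ref{th3}.

\section{Stability estimates}\label{sec4}

We extend the profiles smoothly to negative times, keeping the velocity of $\sW^0$ normal. The coefficients $r^j$, $R^j$ that vanish for $t\ge0$ are flat at $t=0$, so the residual bound of Theorem \ref{th3} holds on $[-\eps,t_*]$. We study perturbations $\tilde W=(\tr,\tu,\tp)\in C^\infty_tH^\infty_x$ that solve
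\begin{equation}\label{pert}
\cN(W_a+\tilde W)-\cN(W_a)=\cR,\qquad\tu_\nu=\tp=0\ \text{ on }\Gamma,
\end{equation}
with a given $\cR=(\cR_\rho,\cR_u,\cR_\phi)\in C^\infty_tH^\infty_x$.

\begin{theorem}\label{th4}
Let $m\ge8$, $K\ge6$ and $C_0>0$. There are $\eps_0,C>0$ such that the following holds for $\eps\le\eps_0$ and $t_0\in[-\eps,0]$. Assume that $\|\cR\|_{m+1}\le C_0\eps^{K+1}$ on $[t_0,t_*]$. Let $\tilde W$ solve \eqref{pert} on some interval $[t_0,t_1]$, $t_1>t_0$, with $\|\tilde W(t_0)\|_{m+1}\le C_0\eps^{K+1}$. Then $\tilde W$ extends to $[t_0,t_*]$, and $\|\tilde W\|_m\le C\eps^K$ on this interval.
\end{theorem}

This implies Theorem \ref{th1}. Take $L=K+2$, and let $\psi$ be smooth with $\psi=0$ on $(-\infty,-\frac12]$ and $\psi=1$ on $[0,\infty)$. For $\cR=-\psi(t/\eps)\cN(W_a)$, the function $\tilde W=0$ solves \eqref{pert} on $[-\eps,-\eps/2]$. We apply Theorem \ref{th4} with $(m+1,K+1)$ in place of $(m,K)$. Then $W^\eps=W_a+\tilde W$ solves \eqref{EP}, \eqref{BC} on $[0,t_*]$, and $\|W^\eps-W_a\|_{m+1}\le C\eps^{K+1}$. Together with the Sobolev inequality
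\begin{equation}\label{sob}
\|f\|_{L^\infty}\le C\eps^{-3/2}\|f\|_2,
\end{equation}
this gives i). For ii), apply Theorem \ref{th4} to $W-W_a$, with $t_0=0$ and $\cR=-\cN(W_a)$.

\subsection{Bounds on the background}

From now on $\eps$ is small, and all constants are independent of $\eps$. We modify $d$ away from $\Gamma$ so that it is smooth on $\overline\Omega$, with bounded derivatives and $0\le d\le1$, and so that it is bounded below by a positive constant outside the collar where it equals the distance. We set $\nu=\na d$ everywhere. By Theorem \ref{th3} ii), there are $\delta,\mu>0$ such that $\{d\le2\delta\}$ lies in that collar and
\[
-\sqrt T+2\mu\le u_a\cdot\nu\le-2\mu\qquad\text{on }\{d\le2\delta\}.
\]
Let $\chi=\chi(d)\in[0,1]$ be smooth, equal to $1$ for $d\le\delta$ and to $0$ for $d\ge2\delta$. Define
\[
\na_\tau=\na-\chi\nu\,\pa_\nu,\qquad Z=(Z_0,\dots,Z_3)=(\eps\pa_t,\eps\na_\tau),\qquad\Theta=1+\eps^{-1}e^{-\theta d/\eps},
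\]
where $\theta>0$ is a decay rate common to all the profiles. The fields $Z_j$ are tangent to $\Gamma$, and $Z^\alpha$ denotes any product of $|\alpha|$ of them. We also write
\[
n_a=e^{\rho_a},\qquad\omega_a=\curl u_a,\qquad A=\eps^2\Delta-e^{-\phi_a}.
\]

The leading layer of $u_a$ is parallel to $\na d$, so $\omega_a$ has no term of size $\eps^{-1}$. Moreover $\na_\tau d=0$ for $d\le\delta$. Hence, for all $\beta$ and all $|\alpha|\ge1$,
\begin{equation}\label{Wa}
|\pe^\beta(W_a,\omega_a)|\le C,\qquad|\pa\pe^\beta(W_a,\omega_a)|\le C\Theta,\qquad\eps^{-1}|Z^\alpha W_a|+|Z^\alpha\na W_a|\le C .
\end{equation}

In the two linear estimates below, $u$ is any regular velocity field such that
\begin{equation}\label{adm}
|\pa^j(u-u_a)|\le\eps\quad\text{for }j=0,1,2 .
\end{equation}
We set $\omega=\curl u$ and $D=\pa_t+u\cdot\na$, and we split
\[
u=a+V,\qquad V=\chi u_\nu\nu,\qquad D_0=\pa_t+a\cdot\na=\pa_t+u\cdot\na_\tau .
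\]
The field $a$ is tangent to $\Gamma$, and its leading layer is supported in $\{d\ge\delta\}$, where it is exponentially small. Using also the bound on $\cN(W_a)$, we get
\begin{equation}\label{back}
\begin{gathered}
|u|+|\omega|+|\na a|+|D_0(\rho_a,\phi_a,V)|+|D\rho_a+\dv u|\le C,\qquad|\pa u|+|\pa\omega|\le C\Theta,\\
-\sqrt T+\mu\le u_\nu\le-\mu\quad\text{on }\{d\le2\delta\}.
\end{gathered}
\end{equation}

Both estimates use the following identity of Rellich type.

\begin{lemma}\label{rellich}
Let $Y$ be a vector field with $|Y|+|\na Y|+|Y\cdot\na\phi_a|\le C$, and let $p_1,p_2\in H^2(\Omega)$. Assume either that $Y=0$ on $\Gamma$, or that $Y\cdot\nu=p_1=p_2=0$ on $\Gamma$. Then
\[
\Big|\int (Ap_1)\,Y\cdot\na p_2+(Ap_2)\,Y\cdot\na p_1\Big|\le C\|(p_1,\eps\na p_1)\|\,\|(p_2,\eps\na p_2)\| .
\]
\end{lemma}

\begin{proof}
We integrate by parts. In both cases the boundary terms vanish, and the integral equals
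\[
\int\eps^2\Big(\dv Y\,\na p_1\cdot\na p_2-\sum_{i,j}(\pa_iY_j+\pa_jY_i)\pa_ip_1\pa_jp_2\Big)+\dv(e^{-\phi_a}Y)\,p_1p_2 .\qedhere
\]
\end{proof}

\subsection{$L^2$ estimate for the linearized equations}

In the next two propositions, $(r,v,p)\in C^\infty_tH^\infty_x$.

\begin{proposition}\label{acoustic}
Assume that $v_\nu=p=0$ on $\Gamma$ and that
\begin{equation}\label{lin1}
Dr+v\cdot\na\rho_a+\dv v=f_\rho,\qquad Dv+v\cdot\na u+\na(Tr-p)=f_u,\qquad Ap-n_ar=f_\phi .
\end{equation}
There is a function $E(t)$ such that $C^{-1}\|(r,v)\|^2\le E\le C\|(r,v)\|^2$ and
\[
E'\le C\|(r,v)\|\,\big\|(r,v,\curl v,f_\rho,f_u,\eps^{-1}f_\phi)\big\| .
\]
\end{proposition}

\begin{proof}
Let $p_0\in H^1_0$ solve $Ap_0=f_\phi$. Then $\|\na p_0\|\le C\eps^{-1}\|f_\phi\|$. Replacing $(p,f_u)$ by $(p-p_0,f_u+\na p_0)$, we may assume that $f_\phi=0$. In that case $\|(p,\eps\na p)\|\le C\|r\|$.

Introduce
\[
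J=n_a(v+rV),\qquad b=V\cdot v+Tr-p .
\]
The first equation of \eqref{lin1} reads $D_0(n_ar)+\dv J=n_af_\rho+n_ar(D\rho_a+\dv u-\dv a)$. In the second one we use
\[
V\cdot\na v+v\cdot\na V=\na(V\cdot v)+\curl v\times V+\curl V\times v,
\]
where $\curl V=\omega-\curl a$ is bounded. By \eqref{back},
\begin{equation}\label{bern}
D_0(n_ar)+\dv J=O(|r|+|f_\rho|),\qquad D_0v+\na b=O(|v|+|\curl v|+|f_u|).
\end{equation}
No term of size $\eps^{-1}$ is left on the right-hand sides.

We multiply these equations by $b$ and by $J$, add them, and integrate. Since $\nu$ points inward, the flux terms give
\[
\int\dv(bJ)=-\int_\Gamma b\,J\cdot\nu=-\int_\Gamma Tn_au_\nu r^2\ge0 .
\]
Let $e=\frac12n_a(|v|^2+2rV\cdot v+Tr^2)$. It is comparable to $r^2+|v|^2$, because $|V|\le\sqrt T-\mu$. By \eqref{back},
\[
(V\cdot v+Tr)D_0(n_ar)+J\cdot D_0v=D_0e+O(r^2+|v|^2),\qquad\int D_0e=\frac d{dt}\int e-\int e\dv a .
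\]
The remaining term is $-\int p\,D_0(n_ar)$, with $n_ar=Ap$. We have
\[
-\int p\,\pa_t(Ap)=\frac12\frac d{dt}\int\big(\eps^2|\na p|^2+e^{-\phi_a}p^2\big)+O(\|p\|^2),
\]
and, by Lemma \ref{rellich} with $Y=a$,
\[
-\int p\,a\cdot\na(n_ar)=\int(Ap)\,a\cdot\na p+\int n_arp\dv a=O(\|r\|^2).
\]
The result follows with $E=\int e+\frac12\int(\eps^2|\na p|^2+e^{-\phi_a}p^2)$.
\end{proof}

\subsection{Estimate of the vorticity without loss of derivatives}

For a parameter $\Lambda\ge0$, define
\begin{equation}\label{weight}
w=d\,\exp\big(-\Lambda e^{-\theta d/\eps}\big).
\end{equation}
Then $\na w=w'\nu$, with
\begin{equation}\label{wprime}
w'=\exp\big(-\Lambda e^{-\theta d/\eps}\big)+\Lambda\theta(\Theta-1)w .
\end{equation}
Note that $w=0$ on $\Gamma$, that $(w+\eps)\Theta\le C$, and that $|w'|\le C_\Lambda$. The next proposition needs no boundary condition.

\begin{proposition}\label{vort}
Let $\zeta=\curl v$, and assume that
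\begin{equation}\label{lin2}
\begin{gathered}
Dr+\dv v=f_\rho,\qquad Dv+\na(Tr-p)=f_u,\qquad Ap-n_ar=f_\phi,\\
D\zeta+\omega\dv v-\omega\cdot\na v=f_\omega .
\end{gathered}
\end{equation}
Set $\xi=\zeta-r\omega$ and $X=\|(r,v,p,\eps\na p)\|+\|\Theta^{-1}(f_\rho,f_u,\eps^{-1}f_\phi)\|$. There is a function $B(t)$ with $|B|\le C\|v\|^2$ such that
\[
\frac d{dt}\Big(\frac12\int w|\xi|^2+B\Big)\le\frac12\int\dv(wu)|\xi|^2+\int w\,\xi\cdot f_\omega+C_\Lambda X\big(X+\|\xi\|\big).
\]
\end{proposition}

\begin{proof}
In this proof the constants may depend on $\Lambda$. Put $q=\omega\cdot v$, $h=Tr-p$ and $\ell=\omega\cdot\na$.

\smallskip
\emph{Step 1: the equation for $\xi$.} We have $\omega\cdot\na v=\na q+\zeta\times\omega-\sum_jv_j\na\omega_j$, and $\zeta\times\omega=\xi\times\omega$. Hence \eqref{lin2} and \eqref{back} give
\begin{align}
D\xi&=\na q+\xi\times\omega+f_\omega+O\big(\Theta|(r,v)|+|f_\rho|\big),\label{xi}\\
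Dq&=-\ell h+O\big(\Theta|v|+|f_u|\big).\label{q}
\end{align}
We multiply \eqref{xi} by $w\xi$ and integrate. Since $\dv\xi=-\ell r$, we get
\[
\frac12\frac d{dt}\int w|\xi|^2=\frac12\int\dv(wu)|\xi|^2+\int w\,\xi\cdot f_\omega+I+O(X\|\xi\|),\qquad I:=\int wq\,\ell r .
\]
The term $I$ contains one derivative too many. We show that $I=-B'+O(X^2)$.

\smallskip
\emph{Step 2: an auxiliary potential.} Let $\pi\in H^1_0$ solve
\begin{equation}\label{pi}
-\eps^2\Delta\pi+\Big(e^{-\phi_a}+\frac{n_a}T\Big)\pi=-\frac{n_a}Tq,
\end{equation}
and set $s=(q+\pi)/T$. Then
\[
q=Ts-\pi,\qquad A\pi=n_as,\qquad\|(s,\pi,\eps\na\pi)\|\le C\|v\| .
\]
Thus $(s,\pi,q)$ are related in the same way as $(r,p,h)$. We define $B=\frac12\int wsq$.

We also need the bound
\begin{equation}\label{pit}
\|(\eps\pa_t\pi,\eps^2\na\pa_t\pi)\|\le CX .
\end{equation}
By \eqref{q} and $\eps\Theta\le C$, we have $\eps n_a\pa_tq=-\eps\dv\big(n_a(qu+h\omega)\big)+G$ with $\|G\|\le CX$. Applying $\eps\pa_t$ to \eqref{pi} and testing against $\eps\pa_t\pi\in H^1_0$ gives \eqref{pit}.

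\smallskip
\emph{Step 3: reduction to a material derivative.} Lemma \ref{rellich} applies to $Y=w\omega/n_a$, which vanishes on $\Gamma$. With $(p_1,p_2)=(p,\pi)$ it gives
\[
\int w(r\,\ell\pi+s\,\ell p)=-\int f_\phi\,Y\cdot\na\pi+O(X^2)=O(X^2).
\]
Since $\dv(w\omega)=w'\omega\cdot\nu$ is bounded, it follows that
\[
-\int w\pi\,\ell r=\int wr\,\ell\pi+O(X^2)=-\int ws\,\ell p+O(X^2).
\]
Using $q=Ts-\pi$ and then \eqref{q}, we obtain
\[
I=\int ws\,\ell h+O(X^2)=-\int ws\,Dq+O(X^2).
\]

\smallskip
\emph{Step 4: conclusion.} The convective part of the last integral is
\[
\int ws\,u\cdot\na q=-\frac T2\int\dv(wu)s^2-\int(A\pi)\,\frac{wu}{n_a}\cdot\na\pi=O(X^2),
\]
again by Lemma \ref{rellich}. For the time derivative, $q=Ts-\pi$ gives
\[
\int ws\,\pa_tq-B'=\frac12\int w(\pi\pa_ts-s\pa_t\pi).
\]
We substitute $n_as=A\pi$ and $n_a\pa_ts=A\pa_t\pi+O(|s|+|\pi|)$, and we integrate by parts. The right-hand side becomes
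\[
\frac{\eps^2}2\int\na\Big(\frac w{n_a}\Big)\cdot\big(\pa_t\pi\,\na\pi-\pi\,\na\pa_t\pi\big)+O(X^2).
\]
This is $O(X^2)$ by \eqref{pit}, because $\na(w/n_a)$ is bounded. Hence $I=-B'+O(X^2)$.
\end{proof}

\subsection{Nonlinear stability}

We now prove Theorem \ref{th4}. Let $u=u_a+\tu$ and $\tom=\curl\tu$. System \eqref{pert}, with the curl of its momentum equation, reads
\begin{equation}\label{full}
\left\{\begin{aligned}
&D\tr+\tu\cdot\na\rho_a+\dv\tu=\cR_\rho,\\
&D\tu+\tu\cdot\na u_a+\na(T\tr-\tp)=\cR_u,\\
&A\tp-n_a\tr=Q+\cR_\phi,\\
&D\tom+\omega\dv\tu-\omega\cdot\na\tu=\tom\cdot\na u_a-\tom\dv u_a-\tu\cdot\na\omega_a+\curl\cR_u,
\end{aligned}\right.
\end{equation}
where $Q=n_a(e^{\tr}-1-\tr)-e^{-\phi_a}(e^{-\tp}-1+\tp)$.

For fixed $\eps$ and small $\tr$, the third equation determines $\tp$ as a smooth function of $\tr$, with a gain of two derivatives. So $\na\tp$ is a lower order term in a symmetric hyperbolic system for $(\tr,\tu)$. The boundary is noncharacteristic, with one incoming speed $u_\nu+\sqrt T$. On $\{\dot u_\nu=0\}$ the boundary form is $u_\nu(T\dot\rho^2+|\dot u|^2)<0$, so the boundary condition is strictly dissipative. By the classical theory of such problems (\cite{Sch}, \cite[Chapter 11]{BS}), a smooth solution can be continued as long as it stays small in $L^\infty$ and bounded in $H^3$.

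Since $K\ge6$, a continuity argument reduces the theorem to the following claim: $\|\tilde W\|_m\le C\eps^K$ on every interval $[t_0,t_1]$ on which
\begin{equation}\label{boot}
\|\tilde W\|_m\le\eps^5 .
\end{equation}

Assume \eqref{boot}. By \eqref{sob} and $m\ge8$,
\begin{equation}\label{low}
|\pa^j\pe^\beta\tilde W|\le C\eps^{7/2-j}\qquad\text{for }j\le2,\quad|\beta|\le m/2 .
\end{equation}
In particular \eqref{adm} holds. When at most $m$ operators $\pe$ or $Z_j$ act on a product of components of $\tilde W$ and their derivatives, all factors but one are bounded by \eqref{low}. For example,
\begin{equation}\label{Q}
|\pe^\beta Q|\le C\eps^{7/2}\sum_{|\beta'|\le|\beta|}|\pe^{\beta'}(\tr,\tp)|,\qquad|\beta|\le m .
\end{equation}
We use the pointwise quantities
\[
\sU=\sum_{|\beta|\le m}|\pe^\beta(\tr,\tu,\tp,\eps\na\tp)|+\eps^{-1}\sum_{|\beta|\le m+1}|\pe^\beta\cR|,\qquad\Xi^2=\sum_{|\beta|\le m}\big|\pe^\beta\tom-\omega\,\pe^\beta\tr\big|^2 .
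\]
Note that $|\pe^\beta\tom|\le C(\Xi+\sU)$ for $|\beta|\le m$.

\subsubsection{Normal derivatives}

\begin{lemma}\label{normal}
One has $\|\sU\|\le C\big(\sum_{|\alpha|\le m}\|Z^\alpha(\tr,\tu)\|+\eps^K\big)$.
\end{lemma}

\begin{proof}
In the variable $x/\eps$, the operator $A$ becomes $\Delta-e^{-\phi_a}$, and $e^{-\phi_a}$ is bounded below and has bounded derivatives. So the elliptic estimates for the Dirichlet problem are uniform in $\eps$. We apply them to $(\eps\pa_t)^j\tp$ for $j=0,1,\dots$ in turn, and absorb $Q$ by \eqref{Q}. This gives
\begin{equation}\label{ell}
\|(\tp,\eps\na\tp)\|_k\le C(\|\tr\|_k+\eps^K),\qquad k\le m .
\end{equation}

Next, write $\na=\na_\tau+\chi\nu\pa_\nu$. Where $\chi\le2/3$, $\na$ is a linear combination of the components of $\na_\tau$. Where $\chi\ge1/3$, the matrix in front of $\pa_\nu(\tr,\tu)$ in \eqref{full} has the eigenvalues $\chi u_\nu$ and $\chi(u_\nu\pm\sqrt T)$, so it is invertible by \eqref{back}. With a partition of unity, we obtain everywhere
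\[
\pe(\tr,\tu)=\sum_jM_jZ_j(\tr,\tu)+M\,(\tu,\eps\na\tp,\eps\cR),
\]
where the matrices $M_j$ and $M$ are smooth functions of $x$, $u$ and $\eps\na W_a$. In a derivative of order $k\le m$, this identity lets us replace the operators $\pe$ by operators $Z_j$, one at a time. By \eqref{Wa}, \eqref{low} and \eqref{ell}, the other terms produced, including the commutators, are $O(\|(\tr,\tu)\|_{k-1}+\eps^K)$ in $L^2$. Hence
\[
\|(\tr,\tu)\|_k\le C\Big(\sum_{|\alpha|\le k}\|Z^\alpha(\tr,\tu)\|+\|(\tr,\tu)\|_{k-1}+\eps^K\Big).
\]
Induction on $k$ and \eqref{ell} conclude the proof.
\end{proof}

\subsubsection{Tangential derivatives}

For $|\alpha|\le m$, set
\[
r=Z^\alpha\tr,\qquad v=Z^\alpha\tu+c_\alpha,\qquad p=Z^\alpha\tp,\qquad c_\alpha=\big(Z^\alpha(\nu\cdot\tu)-\nu\cdot Z^\alpha\tu\big)\nu .
\]
Then $v_\nu=p=0$ on $\Gamma$. The correction satisfies $\eps^{-1}|c_\alpha|+|\pa c_\alpha|\le C\sU$.

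We claim that $(r,v,p)$ solves \eqref{lin1} with
\[
|f_\rho|+|f_u|+\eps^{-1}|f_\phi|\le C\sU,\qquad|\curl v|\le C(\Xi+\sU).
\]
Apart from $c_\alpha$ and $\cR$, the sources contain terms of three kinds.
\begin{itemize}
\item Commutators of $Z^\alpha$ with derivatives. The operator $[Z^\alpha,\na]$ is a combination of the $\pe^\beta$, $|\beta|\le m$, with bounded coefficients, and $[Z^\alpha,\eps^2\Delta]\tp=O(\eps\sU)$.
\item Terms in which some $Z_j$ falls on the background. By the last bound of \eqref{Wa}, a derivative of $W_a$ gives a factor $O(\eps)$, and a derivative of $\na W_a$ gives a factor $O(1)$. The factor $\eps$ compensates for the gradient in the transport terms, and for the $\eps^{-1}$ in front of $f_\phi$.
\item Terms that are at least quadratic in $\tilde W$. The top order transport terms are included in $D$, and the others are bounded by \eqref{low} and \eqref{Q}.
\end{itemize}
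This proves the claim.

Let $\mathcal E$ be the sum over $|\alpha|\le m$ of the energies of Proposition \ref{acoustic}, plus $\eps^{2K}$. We use Lemma \ref{normal} and absorb the terms $c_\alpha$. This gives
\begin{equation}\label{E}
\|\sU\|^2\le C\mathcal E,\qquad\mathcal E'\le C\big(\mathcal E+\mathcal E^{1/2}\|\Xi\|\big).
\end{equation}

\subsubsection{Vorticity}

For $|\beta|\le m$, let $(r,v,p)=\pe^\beta\tilde W$. We apply $\pe^\beta$ to the four equations of \eqref{full}. When some $\pe$ falls on $W_a$ or $\omega_a$, it gives a factor $O(\eps\Theta)$ by \eqref{Wa}. The terms $\na\pe^\beta\tom$ and $\na\pe^\beta\tu$ appear only in the left-hand sides of \eqref{lin2}. In all other nonlinear terms, one factor is bounded by \eqref{low} and the other by $C\eps^{-1}(\Xi+\sU)$; in the first three equations $\Xi$ does not occur. So \eqref{lin2} holds with
\[
|f_\rho|+|f_u|+\eps^{-1}|f_\phi|\le C\Theta\sU,\qquad|f_\omega|\le C\Theta(\Xi+\sU).
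\]
In particular $X\le C\mathcal E^{1/2}$.

Let $\mathcal F$ be the sum over $|\beta|\le m$ of the functionals $\frac12\int w|\xi|^2+B$ of Proposition \ref{vort}. Then $|\mathcal F-\frac12\int w\Xi^2|\le C\mathcal E$. Since $|\dv u|\le C\Theta$ and $w\Theta\le C$,
\[
\mathcal F'\le\int\Big(\frac12w'u_\nu+C_1w\Theta\Big)\Xi^2+C_\Lambda\big(\mathcal E+\mathcal E^{1/2}\|\Xi\|\big),
\]
where $C_1$ \emph{does not depend on $\Lambda$}.

We now choose $\Lambda=2C_1/(\mu\theta)$. On $\{d\le\delta\}$ we have $u_\nu\le-\mu$, so \eqref{wprime} gives
\[
\frac12w'u_\nu+C_1w\Theta\le-\frac\mu2e^{-\Lambda}+C_1w .
\]
On $\{d\ge\delta\}$ the left-hand side is bounded, and $w$ is bounded below. So it is at most $-2c_1+Cw$ in all of $\Omega$, for some $c_1>0$. Young's inequality yields
\begin{equation}\label{F}
\mathcal F'+c_1\|\Xi\|^2\le C\Big(\int w\Xi^2+\mathcal E\Big).
\end{equation}

\subsubsection{End of the proof of Theorem \ref{th4}}

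Let $\mathcal H=\mathcal F+C_2\mathcal E$, with $C_2$ so large that $\mathcal H$ is comparable to $\int w\Xi^2+\mathcal E$. We add \eqref{F} and $C_2$ times \eqref{E}. The term $\mathcal E^{1/2}\|\Xi\|$ is absorbed by $c_1\|\Xi\|^2$, and we get $\mathcal H'\le C\mathcal H$. At time $t_0$,
\[
\mathcal H\le C\big(\eps^{-2}\|\tilde W\|_{m+1}^2+\eps^{2K}\big)\le C\eps^{2K}.
\]
Gronwall's lemma and \eqref{E} give $\|\tilde W\|_m\le C\eps^K$ on $[t_0,t_1]$. This proves Theorem \ref{th4}, and with it Theorem \ref{th1}.

\section{Instability under inflow}\label{sec5}

In this section $0<u_b<\sqrt T$ and $c=\sqrt{T-u_b^2}$. We first take $\eps=1$, and write $x=(y,z)$ and $W=\bar W+Y$ with $Y=(r,v,p)$. Then \eqref{EP}, \eqref{BCin} becomes
\begin{equation}\label{NL}
\left\{\begin{aligned}
&(\pa_t+u_b\pa_z)r+\dv v=-v\cdot\na r,\\
&(\pa_t+u_b\pa_z)v+\na(Tr-p)=-v\cdot\na v,\\
&\Delta p-p-r=(e^r-1-r)-(e^{-p}-1+p),
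\end{aligned}\right.\qquad v|_{z=0}=0,\quad p|_{z=0}=0 .
\end{equation}
For $\re\lambda>0$ and $k\in\R^2$, let $\cA(\lambda,k)$ be the left-hand side with $(\pa_t,\na_y)$ replaced by $(\lambda,ik)$. It maps the functions $(r,v)\in H^1(\R_+)$, $p\in H^2(\R_+)$ with $v(0)=0$, $p(0)=0$ into $L^2(\R_+)$. We call $(\lambda,k)$ \emph{unstable} if $\cA(\lambda,k)$ has a nontrivial kernel. We use the norm
\[
|Y|_\lambda=|\lambda|\,\|(r,v)\|_{L^2}+\|\pa_z(r,v)\|_{L^2}+\|p\|_{H^2}.
\]

\subsection{The linearized problem}

\begin{lemma}\label{res}
{\bf i)} If $(\lambda,k)$ is not unstable, then $\cA(\lambda,k)$ is invertible. Locally, the unstable pairs are the zeros of a continuous function which is holomorphic in $\lambda$.

{\bf ii)} For each $M>1$ there is $C_M$ such that $|Y|_\lambda\le C_M\|\cA(\lambda,k)Y\|_{L^2}$ whenever $|\lambda|+|k|\le M\re\lambda$ and $|\lambda|\ge C_M$.
\end{lemma}

\begin{proof}
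Since $u_b\ne0$ and $u_b^2\neq T$, the equation $\cA Y=F$ is a first order system with constant coefficients for $(r,v,p,p')\in\mathbb C^6$. With $s=\kappa^2-|k|^2$, the exponents of its solutions $e^{-\kappa z}$ are the roots of
\[
(\lambda-u_b\kappa)^2\Big[(s-1)\big((\lambda-u_b\kappa)^2-Ts\big)+s\Big]=0 .
\]
If $\kappa$ is imaginary, then $s\le0$, so $(\lambda-u_b\kappa)^2\le0$ and $\re\lambda=0$. The number of roots with $\re\kappa>0$ is therefore constant on $\{\re\lambda>0\}$. For $k=0$ and large $\lambda>0$, the roots are $\lambda/u_b$ (double) and four roots asymptotic to $\lambda/(u_b\pm\sqrt T)$ and $\pm1$. So this number is four, which is the number of boundary conditions. Assertion i) follows, the function being the determinant of the boundary conditions on the decaying subspace.

Let $\cA_0(\lambda,k)$ be the operator on $(r,v)$ given by the first two equations with $p=0$. The same count gives three decaying modes for three boundary conditions. Let $(r,v)$ be in its kernel. Then $(\lambda+u_b\pa_z)^2r=T(\pa_z^2-|k|^2)r$, which has exactly one decaying mode $e^{-\kappa z}$. Eliminating $v_3'(0)$ from the equations at $z=0$ gives $c^2r'(0)=u_b\lambda r(0)$. But
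\[
(c^2\kappa+u_b\lambda)^2=T(\lambda^2+c^2|k|^2)\ne0,
\]
so $r=0$. Then $(\lambda+u_b\pa_z)v=0$ and $v(0)=0$ give $v=0$. Thus $\cA_0$ is invertible.

By homogeneity in $(\lambda,k,\pa_z)$ and compactness, in the cone $|\lambda|+|k|\le M\re\lambda$ we have
\[
|\lambda|\,\|(r,v)\|_{L^2}+\|\pa_z(r,v)\|_{L^2}\le C\|\cA_0(r,v)\|_{L^2}.
\]
The third equation gives $\|p\|_{H^2}+|k|\,\|p\|_{L^2}\le C(\|r\|_{L^2}+\|\cA Y\|_{L^2})$. So the coupling with $p$ is absorbed for large $|\lambda|$, and ii) follows.
\end{proof}

\begin{lemma}\label{mode}
For every large $|k|$ there is an unstable pair $(\lambda,k)$ with
\[
\im\lambda=c|k|+O(|k|^{-1}),\qquad\re\lambda=\frac{c^2u_b}{T^3|k|^3}+O(|k|^{-5}).
\]
\end{lemma}

\begin{proof}
It is enough to find $\re\lambda>0$ and exponentially decaying $(r,p)\ne0$ such that, with $\na=(ik,\pa_z)$ and $\Delta=\pa_z^2-|k|^2$,
\begin{equation}\label{red}
(\lambda+u_b\pa_z)^2r=\Delta(Tr-p),\quad\Delta p-p=r,\quad p(0)=0,\quad c^2r'(0)-u_b\lambda r(0)=p'(0).
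\end{equation}
Indeed, define $v$ by $(\lambda+u_b\pa_z)v=-\na(Tr-p)$ and $v(0)=0$. It decays, because $u_b>0$. The function $(\lambda+u_b\pa_z)r+\dv v$ is annihilated by $\lambda+u_b\pa_z$, and it vanishes at $z=0$ by the last condition of \eqref{red}. So it is zero.

We look for
\[
p=e^{-\kappa_1z}-e^{-\kappa_2z},\qquad r=(s_1-1)e^{-\kappa_1z}-(s_2-1)e^{-\kappa_2z},\qquad s_j=\kappa_j^2-|k|^2 .
\]
With $\sigma_j=c^2\kappa_j+u_b\lambda$, system \eqref{red} holds if
\[
\sigma_j^2-T(\lambda^2+c^2|k|^2)=c^2\Big(1+\frac1{s_j-1}\Big)\quad(j=1,2),\qquad(s_1-1)\sigma_1-\kappa_1=(s_2-1)\sigma_2-\kappa_2 .
\]
Set $\eta=|k|^{-2}$, and introduce unknowns $(l,\alpha,\beta)$ by
\[
\lambda=|k|l,\qquad\kappa_j=|k|\varkappa_j,\qquad\varkappa_1=\frac{\eta\alpha-u_bl}{c^2},\qquad\varkappa_2=\sqrt{1+\eta+\eta^2\beta}.
\]
Then $\sigma_1=\alpha/|k|$ and $s_2-1=\eta\beta$. The three conditions become
\begin{align}
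&T(l^2+c^2)=-c^2\eta+\eta^2\Big(\alpha^2-\frac{c^2}{\varkappa_1^2-1-\eta}\Big),\label{e1}\\
&(c^2\varkappa_2+u_bl)^2-T(l^2+c^2)=c^2\Big(\eta+\frac1\beta\Big),\notag\\
&(\varkappa_1^2-1-\eta)\alpha-\varkappa_1=\eta\beta(c^2\varkappa_2+u_bl)-\varkappa_2 .\notag
\end{align}
At $\eta=0$ they have the solution
\[
l=ic,\qquad\beta=(c+iu_b)^{-2},\qquad\alpha=\frac{c(c+iu_b)}T,
\]
for which $\varkappa_1=-iu_b/c$ and $\varkappa_1^2-1=-T/c^2$. The Jacobian with respect to $(l,\beta,\alpha)$ is triangular with nonzero diagonal there. So the solution continues analytically to small $\eta$.

Taking the imaginary part of \eqref{e1}, we get
\[
2T\re l\,\im l=\frac{2c^3u_b}{T^2}\eta^2+O(\eta^3),\qquad\text{hence}\qquad\re l=\frac{c^2u_b}{T^3}\eta^2+O(\eta^3).
\]
Finally, $\re\varkappa_1=\eta/T+O(\eta^2)>0$ and $\varkappa_2=1+O(\eta)$. So both exponentials decay, and they are distinct.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

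Choose $M$ such that the open cone $\{|\lambda|+|k|<M\re\lambda\}$ contains an unstable pair. Let $\gamma_*$ be the supremum of $\re\lambda$ over the unstable pairs in this cone. It is finite by Lemma \ref{res} ii). Put $\gamma=\frac23\gamma_*$, and pick an unstable pair $(\lambda_0,k_0)$ in the cone with $\re\lambda_0>\gamma$.

By Lemma \ref{res}, the unstable $\lambda$ for $k=k_0$ are isolated. By Rouch\'e's theorem, they persist when $k$ is close to $k_0$. So there are $M'<M$ and a closed ball $B_0\subset\R^2$, disjoint from $-B_0$, with the following property. For each $k\in B_0$ there are $\lambda(k)$ and $Y_1(k)\in\ker\cA(\lambda(k),k)$ such that
\[
\re\lambda(k)\ge\gamma,\qquad|\lambda(k)|+|k|\le M'\re\lambda(k),\qquad|Y_1(k)|_{\lambda(k)}=1 .
\]
The triples $(k,\lambda,Y_1)$ with these properties form a compact set, so the choice can be made measurable in $k$. We extend it to $B=B_0\cup(-B_0)$ by complex conjugation.

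For $\mathbf k=(k_1,\dots,k_j)\in B^j$, let $\lambda_{\mathbf k}=\sum\lambda(k_i)$ and $k_{\mathbf k}=\sum k_i$. When $j\ge2$, the pair $(\lambda_{\mathbf k},k_{\mathbf k})$ belongs to the closed set
\[
\big\{|\lambda|+|k|\le M'\re\lambda,\ \re\lambda\ge\tfrac43\gamma_*\big\},
\]
which contains no unstable pair. By Lemma \ref{res} and the continuity of the inverse on bounded parts of this set, $|\cA^{-1}F|_\lambda\le C\|F\|_{L^2}$ holds uniformly on it.

We look for a solution of \eqref{NL} of the form
\begin{equation}\label{series}
Y=\sum_{j\ge1}\int_{B^j}e^{\lambda_{\mathbf k}t+ik_{\mathbf k}\cdot y}\,Y_j(\mathbf k,z)\,d\mathbf k .
\end{equation}
Expand the right-hand side of \eqref{NL} in a power series. For $j\ge2$, we define $Y_j$ by requiring that $\cA(\lambda_{\mathbf k},k_{\mathbf k})Y_j$ be the sum of the terms of total degree $j$. These are products of $Y_{j_1},\dots,Y_{j_l}$, with $l\ge2$ and $j_1+\dots+j_l=j$, evaluated on consecutive blocks of $\mathbf k$. At most one factor carries a derivative, and that factor is a component of $(r,v)$.

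Let $a_j=\sup_{B^j}|Y_j|_{\lambda_{\mathbf k}}$. This quantity controls $Y_j$ in $L^2\cap L^\infty(\R_+)$, and it controls $(k_{\mathbf k},\pa_z)(r_j,v_j)$ in $L^2$. Hence
\[
a_1=1,\qquad a_j\le\sum_{l\ge2}C^l\sum_{j_1+\dots+j_l=j}a_{j_1}\cdots a_{j_l}.
\]
So $a_j$ is at most the $j$-th Taylor coefficient of the analytic solution $a(\sigma)$ of
\[
a=\sigma+\frac{C^2a^2}{1-Ca},\qquad a(0)=0 .
\]
It follows that $a_j\le C_3^j$ for some $C_3$.

We have $\re\lambda_{\mathbf k}\ge j\gamma$ and $|\lambda_{\mathbf k}|+|k_{\mathbf k}|\le Cj$. Use Plancherel's theorem in $k_1$ and Minkowski's inequality in $k_2,\dots,k_j$. For $t\le0$, the derivatives of order $N$ in $(t,y)$ of the $j$-th term of \eqref{series} are then bounded by $C_Nj^N(C_4e^{\gamma t})^j$. The bound holds in $L^2_yH^1_z$ for $(r,v)$ and in $L^2_yH^2_z$ for $p$.

Hence, for $t$ sufficiently negative, the series converges with all its $(t,y)$ derivatives to a real solution of \eqref{NL} of size $O(e^{\gamma t})$. For such times $v$ is uniformly small, so \eqref{NL} can be solved for $\pa_z(r,v)$ and $\pa_z^2p$. By induction on the number of $z$ derivatives, there is $t_2<0$ such that
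\[
\|\pa^\beta Y(t)\|_{L^2(\R^3_+)}\le C_\beta e^{\gamma t}\qquad\text{for all }\beta\text{ and all }t\le t_2 .
\]

The $L^2$ norm of the first term of \eqref{series} is at least $C^{-1}e^{\gamma_*t}$, and the other terms add up to $O(e^{4\gamma_*t/3})$. So $Y(t_3)\ne0$ for some $t_3\le t_2$. Let $\delta_0=\|Y(t_3)\|_{L^\infty}$, and set
\[
W(t,x)=\bar W+Y\Big(t_3+\frac{t-\tau}\eps,\frac x\eps\Big),\qquad0\le t\le\tau .
\]
This function solves \eqref{EP}, \eqref{BCin} and satisfies both estimates of Theorem \ref{th2}.

\section{Further remarks}\label{sec6}

\subsection{The assumption on the limit velocity}

For outflow, system \eqref{EI} requires a boundary condition as long as $(u^0_\nu)^2<T+1$, whereas Theorem \ref{th1} assumes $(u_\nu^0)^2<T$. In the range between these two values there is no boundary layer to study. Indeed, if $T<(u^0_\nu)^2<T+1$, then \eqref{Sprime} gives
\[
\cS'(\phi^0)=n^0\,\frac{T+1-(u^0_\nu)^2}{T-(u^0_\nu)^2}<0 .
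\]
The outer state is then a center for $\pa_z^2\Phi=\cS(\Phi)$. So the only smooth solution of \eqref{layer} converging to it is the constant one, which cannot satisfy $U(0)=u_b$ with $|u_b|<\sqrt T$.

\subsection{Questions left open}

As in \cite{GHR1}, the initial data in Theorem \ref{th1} contain the boundary layer. We do not treat ill-prepared data, wall velocities that vanish on only a part of $\Gamma$, or supersonic sheaths, for which the energy of Proposition \ref{acoustic} is not positive.

Theorem \ref{th2} concerns the boundary conditions \eqref{BCin}. It rules out stability in $L^\infty$, and hence in the norms of Theorem \ref{th1} ii). It does not decide whether convergence in $L^2$ persists after the instability has developed, nor whether other inflow conditions are stable.

\end{document}
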